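\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathsf N}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\clip}{\mathsf{clip}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Approximate message passing at the optimal rate and for all iterations:\\ sparse and robust regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For sparse and robust regression with Gaussian design, Li and Wei showed that the $t$-th iterate of approximate message passing (AMP) is Gaussian up to a residual of size $(t\log^2n/n)^{1/3}$, provided $t\lesssim n/\log^4n$. They conjectured the rate $\mathsf{poly}(\log n)/\sqrt n$ and asked what happens at later times. We prove that, with probability $1-Ce^{-x}$, the iterates lie within $C\sqrt{x/n}$ of exactly Gaussian vectors, simultaneously for all $t\ge1$. The dependence on $n$ and $x$ is optimal. The theorem covers piecewise linear denoisers that may depend on the data in any way, under a contraction condition of de Almeida--Thouless type. For optimally tuned soft thresholding, state evolution holds at the same rate for all time, with no restriction on the sparsity level. For Huber regression the same is true when the scalar state evolution is stable.
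\end{abstract}

\tableofcontents

\section{Introduction}

When the number of unknowns is comparable to the sample size, the distribution of an estimator is no longer given by classical large-sample theory. Approximate message passing is both a fast estimator for this regime and a tool for computing such distributions, because its iterates behave like the signal plus Gaussian noise. This paper determines how accurate that description is and for how long it remains valid.

\subsection{Sparse and robust regression}

We consider the linear model
\[
y=X\theta^\star+\varepsilon,\qquad X\in\R^{n\times p},\qquad X_{ij}\overset{\text{i.i.d.}}{\sim}\mathcal N(0,1/n),
\]
with $p\asymp n$. The signal $\theta^\star$ and the noise $\varepsilon$ are deterministic. If they are random and independent of $X$, the results apply conditionally on them. In sparse regression many entries of $\theta^\star$ vanish, and in robust regression some entries of $\varepsilon$ are outliers.

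\subsection{Two AMP algorithms}

Let $\clip_\tau(u)=\max\{-\tau,\min\{u,\tau\}\}$ and $\ST_\tau(u)=u-\clip_\tau(u)$. We study the two algorithms analyzed in \cite{LW}, which go back to \cite{DMM,DM}.

\begin{itemize}
\item \emph{Sparse regression.} Start from $\widehat\theta_1=0$ and $r_1=y$, and set
\begin{equation}\label{eq:sparse}
\theta_{t+1}=\widehat\theta_t+X^\top r_t,\qquad
r_{t+1}(\tau)=y-X\ST_\tau(\theta_{t+1})+\frac{\|\ST_\tau(\theta_{t+1})\|_0}{n}\,r_t .
\end{equation}
The threshold $\tau_{t+1}\ge0$ minimizes $\|r_{t+1}(\tau)\|_2$. Since the infimum need not be attained, we allow any measurable choice that comes within $n^{-1/2}$ of it. Then $\widehat\theta_{t+1}=\ST_{\tau_{t+1}}(\theta_{t+1})$ and $r_{t+1}=r_{t+1}(\tau_{t+1})$.

\item \emph{Robust regression.} For the Huber loss with parameter $\lambda$, start from $\theta_1=0$ and $r_1=y$. Let $\widehat{\mathsf P}_t(\tau)=n^{-1}\#\{i:|r_{t,i}|\le\tau\}$, and let $\tau_t$ be the least $\tau>\lambda$ with $(1-\lambda/\tau)\widehat{\mathsf P}_t(\tau)\ge p/n$. Set
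\begin{equation}\label{eq:robust}
m_t=\frac{\clip_{\tau_t}(r_t)}{\widehat{\mathsf P}_t(\tau_t)},\qquad
\theta_{t+1}=\theta_t+X^\top m_t,\qquad r_{t+1}=y-X\theta_{t+1}+\frac pn\,m_t .
\end{equation}
In the notation of \cite{LW}, $\tau_t=\lambda(1+b_t)$.
\end{itemize}

\subsection{From finite horizons to all iterations}

State evolution describes a fixed number of iterations as $n\to\infty$ \cite{Bol,BM}. The finite-sample bounds of \cite{RV,BHX} reach about $\log n/\log\log n$ iterations. Building on \cite{LW22}, Li and Wei \cite{LW} treated \eqref{eq:sparse} and \eqref{eq:robust} for $t\lesssim n/\log^4n$, with a residual of order $(t\log^2n/n)^{1/3}$. Theirs is the closest earlier work.

Later results improve the rate in other settings. Reeves \cite{Ree} obtained a Gaussian coupling with error $O(n^{-1/2})$ for Lipschitz recursions with deterministic Onsager coefficients; the constant grows exponentially in $t$. For phase retrieval, where the nonlinearity is smooth, Chen, Shen and Xu \cite{CSX} obtained error $t\,\mathsf{poly}(\log n)/\sqrt n$ up to time $n^{1/3}/\mathsf{poly}(\log n)$. Han \cite{Han} followed gradient descent over long times when $n/p$ is large. These results do not cover \eqref{eq:sparse} or \eqref{eq:robust}, whose Onsager coefficients are discontinuous in the data. Two questions raised in \cite[Section 4]{LW} therefore remain:
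\begin{center}
\emph{Is the residual of order $n^{-1/2}$, up to logarithms?\\ Does the Gaussian description ever break down as $t$ grows?}
\end{center}

\subsection{An overview of our contributions}

\paragraph{A general theorem.} Theorem~\ref{thm:main} bounds the residual by $C\sqrt{x/n}$ at all times simultaneously, with probability $1-Ce^{-x}$. No logarithm is lost, and Proposition~\ref{prop:lower} gives a matching lower bound. At the confidence level $1-O(n^{-10})$ used in \cite{LW}, the bound is $\sqrt{\log n/n}$.

\paragraph{Consequences for regression.}
\begin{itemize}
\item For \eqref{eq:sparse}, the distribution and the risk follow state evolution at this rate for all time (Theorem~\ref{thm:sparse}). The conditions $n>2k\log(p/k)$ and $p>2.3k$ on the sparsity $k$ in \cite{LW} are removed, and no numerical verification is needed.
\item For \eqref{eq:robust}, the Gaussian approximation and the one-step state evolution hold at this rate for all time (Theorem~\ref{thm:robust}). To compare with the deterministic state evolution sequence we need that sequence to be stable, a hypothesis not made in \cite{LW}. We verify it for noise close to a symmetric unimodal law and show that it can fail otherwise.
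\end{itemize}

\subsection{Notation}

The Euclidean norm is $\|\cdot\|_2$. For vectors of any length we write
\[
\av{u,v}=u^\top v/n,\qquad \|u\|=\av{u,u}^{1/2},\qquad \av u=n^{-1}\textstyle\sum_iu_i .
\]
Unit vectors, distances and adjoints refer to this inner product. For linear maps, $\|\cdot\|$ is the operator norm. The entrywise product is $\circ$, and scalar functions act entrywise. The standard Gaussian measure is $\N$, the letter $g$ denotes a standard Gaussian vector, and $Z\sim\mathcal N(0,1)$ has density $\mathsf n$ and distribution function $\Phi$. The closed $r$-neighborhood of a set $S$ is $S^r$. Constants $c,C,n_0$ depend only on the parameters $K,\rho$ introduced below. Throughout,
\[
n\ge n_0,\qquad 1\le x\le\sqrt n,\qquad \Delta=\sqrt{x/n}.
\]
We enlarge the probability space when needed. Our couplings may depend on $x$.

\section{Main results}

\subsection{A general Gaussian approximation for AMP iterates}

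Let $A=\left(\begin{smallmatrix}0&X\\X^\top&0\end{smallmatrix}\right)$ act on $\R^n\oplus\R^p$. The \emph{block} $\HH_k$ is $\R^n$ for odd $k$ and $\R^p$ for even $k$. Fix an integer $K\ge2$, a number $\rho\in(0,1)$, and deterministic vectors $a,w\in\R^{n+p}$ and $f_0\in\R^p$, with
\[
\|a\|,\|w\|\le K,\qquad K^{-1}\le p/n,\ \|f_0\|\le K .
\]
A \emph{denoiser} on a block is a map of the form
\[
F(z)_i=a_i+\psi(z_i+w_i),\qquad \psi(u)=\beta_0+\beta_1u+\sum_{l=1}^K\beta_{l+1}(u-\tau_l)_+,\qquad \beta_l,\tau_l\in[-K,K].
\]
At a knot $\tau_l$, the derivative may take any value between its one-sided limits. The distance between two denoisers is the largest difference of their parameters. Any sequence of denoisers $F_1,F_2,\dots$ defines a \emph{run}
\begin{equation}\label{eq:run}
z_1=Af_0,\qquad f_k=F_k(z_k),\qquad b_k=\av{F_k'(z_k)},\qquad z_{k+1}=Af_k-b_kf_{k-1}.
\end{equation}
Put $\sigma_k=\|f_{k-1}\|$ and $\kappa_k=\|F_k'(z_k)\|$. A nonnegative sequence is \emph{admissible} if every product of $r$ consecutive terms is at most $K\rho^r$. A run is \emph{regular up to time $k$} if
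\[
K^{-1}\le\sigma_1,\dots,\sigma_k\le K\qquad\text{and}\qquad(\kappa_1,\dots,\kappa_{k-1})\text{ is admissible.}
\]
These two conditions play the role of Assumptions 1 and 2 in \cite{LW}.

\begin{theorem}\label{thm:main}
There is an event $\mathcal E$ with $\PP(\mathcal E)\ge1-Ce^{-x}$ and the following properties.
\begin{enumerate}
\item[(i)] On $\mathcal E$, for every $k\ge1$, every run regular up to time $k$, every denoiser $F$ and every interval $I\subset[-K,K]$,
\[
\big|\|F(z_k)\|^2-\E_g\|F(\sigma_kg)\|^2\big|+\big|\av{\one_I(z_k+w)}-\E_g\av{\one_I(\sigma_kg+w)}\big|\le C\Delta .
\]
\item[(ii)] For every closed subset $S$ of a block,
\[
\PP\big(\mathcal E\cap\{z_k/\sigma_k\in S\text{ for some $k$ and some run regular up to time }k\}\big)\le C\,\N(S^{C\Delta}).
\]
\item[(iii)] Let $F_1,F_2,\dots$ be arbitrary measurable functions of $X$. There are standard Gaussian vectors $g_k\in\HH_k$ such that, on $\mathcal E$,
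\[
\|z_k-\sigma_kg_k\|\le C\Delta\qquad\text{for every $k$ up to which the run is regular.}
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:general}. Each $g_k$ is exactly Gaussian, but we do not claim that the sequence $(g_k)$ is jointly Gaussian. The conjecture in \cite{LW} concerns a decomposition over one independent family at times of order $\log n$. That form also follows from our proof.

\begin{proposition}\label{prop:family}
In the setting of Theorem~\ref{thm:main}(iii), fix $k\le K\log n$. There are independent standard Gaussian vectors $g_j\in\HH_j$ and random coefficients with $\sum_i(\alpha_j^i)^2=\sigma_j^2$ such that, on $\mathcal E$, if the run is regular up to time $k$,
\[
\Big\|z_j-\sum_{i\le j,\ i\equiv j\ (\mathrm{mod}\ 2)}\alpha_j^ig_i\Big\|\le C\Delta\log^3n\qquad\text{for all }j\le k .
\]
\end{proposition}

\subsection{Time-uniform AMP theory for sparse regression}

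\paragraph{State evolution.} Let $\gamma_1^\star=\|\theta^\star\|_2$ and
\[
\alpha_t^{\star2}=\gamma_t^{\star2}+\|\varepsilon\|_2^2,\qquad
\gamma_{t+1}^{\star2}=\min_{\tau\ge0}\E\big\|\theta^\star-\ST_\tau(\theta^\star+\alpha_t^\star g/\sqrt n)\big\|_2^2 .
\]

\begin{theorem}\label{thm:sparse}
Suppose that $p/n$, $\|\theta^\star\|_2$ and $\|\varepsilon\|_2$ lie in $[K^{-1},K]$, and that $\|\theta^\star\|_1\ge\sqrt n/K$. There are vectors $v_t\sim\mathcal N(0,I_p/n)$ and $u_t\sim\mathcal N(0,I_n/n)$ such that, with probability at least $1-Ce^{-x}$, the iterates \eqref{eq:sparse} obey
\[
\sup_{t\ge1}\Big\{\|\theta_{t+1}-\theta^\star-\alpha_t^\star v_t\|_2+\|r_t-\varepsilon-\gamma_t^\star u_t\|_2+\big|\|\widehat\theta_t-\theta^\star\|_2-\gamma_t^\star\big|\Big\}\le C\sqrt{\frac xn}.
\]
\end{theorem}

These hypotheses are implied by those of \cite[Theorem 2]{LW}. The bound cannot be improved, even at the first iteration.

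\begin{proposition}\label{prop:lower}
Let $\|\theta^\star\|_2=\|\varepsilon\|_2=1$ and $C\le x\le\sqrt n$. For every coupling of \eqref{eq:sparse} with a vector $v\sim\mathcal N(0,I_p/n)$,
\[
\PP\big(\|\theta_2-\theta^\star-\alpha_1^\star v\|_2\ge\tfrac15\sqrt{x/n}\big)\ge e^{-2x}.
\]
\end{proposition}

\subsection{Time-uniform AMP theory for robust regression}

\paragraph{State evolution.} Put $\nu=p/n$ and $\bar\lambda=\sqrt n\lambda$. Let $W$ follow the empirical law of the $\sqrt n\varepsilon_i$, independently of $Z$, and let $Y=W+\sqrt sZ$. Define
\[
\mathsf P(s,\tau)=\PP(|Y|\le\tau),\qquad \mathsf M(s,\tau)=\E\min\{Y^2,\tau^2\},\qquad V(s)=\nu\,\frac{\mathsf M(s,\tau(s))}{\mathsf P(s,\tau(s))^2},
\]
where $\tau(s)$ is the unique root of $(1-\bar\lambda/\tau)\mathsf P(s,\tau)=\nu$. The state evolution of \cite{DM} is $\gamma_1^\star=\|\theta^\star\|_2$ and $\gamma_{t+1}^{\star2}=\nu\alpha_t^{\star2}=V(\gamma_t^{\star2})$. We call it \emph{stable} if the sequence $|V'(\gamma_t^{\star2})|$ is admissible.

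\begin{theorem}\label{thm:robust}
Suppose that $K^{-1}\le p/n\le1-K^{-1}$, that $\|\theta^\star\|_2$ and $\bar\lambda$ lie in $[K^{-1},K]$, and that $\|\varepsilon\|_2\le K$ and $\|\varepsilon\|_1\ge\sqrt n/K$. For the iterates \eqref{eq:robust}, put $\gamma_t=\|\theta_t-\theta^\star\|_2$ and $\alpha_t=\|m_t\|_2$. There are $v_t\sim\mathcal N(0,I_p/n)$ and $u_t\sim\mathcal N(0,I_n/n)$ such that, with probability at least $1-Ce^{-x}$,
\begin{gather*}
\sup_{t\ge1}\big\{\|\theta_{t+1}-\theta^\star-\alpha_tv_t\|_2+\|r_t-\varepsilon-\gamma_tu_t\|_2\big\}\le C\sqrt{x/n},\\
\sup_{t\ge1}\big\{|\gamma_{t+1}^2-V(\gamma_t^2)|+|\nu\alpha_t^2-V(\gamma_t^2)|\big\}\le C\sqrt{x/n}.
\end{gather*}
If the state evolution is stable, then on the same event $\sup_t\{|\gamma_t-\gamma_t^\star|+|\alpha_t-\alpha_t^\star|\}\le C\sqrt{x/n}$.
\end{theorem}

\begin{proposition}\label{prop:stable}
Let $\mu_\star$ be a law with a symmetric unimodal density. Under the assumptions of Theorem~\ref{thm:robust}, there is $\delta>0$ such that the state evolution is stable whenever the law of $W$ is within Kolmogorov distance $\delta$ of $\mu_\star$. Both $\delta$ and the admissibility constants depend only on $K$ and $\mu_\star$.
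\end{proposition}

This covers, with high probability, i.i.d.\ noise with $\sqrt n\varepsilon_i\sim(1-\epsilon_H)\mathcal N(0,\sigma^2)+\epsilon_HH$ and $\|\varepsilon\|_2\le K$, when $H$ is a fixed symmetric unimodal density or when $\epsilon_H$ is small.

\begin{remark}
Stability is not automatic. Let $W=\pm\omega$, and evaluate $\mathsf P,\mathsf M$ at $s=\tau=1$. For large $\omega$, take $\bar\lambda=1-\mathsf P/\mathsf M$ and $\nu=\mathsf P^2/\mathsf M$. Then $\tau(1)=V(1)=1$. As $\omega\to\infty$, implicit differentiation gives $\tau'(1)\sim-\partial_s\mathsf P$ and $V'(1)=-2\partial_s\mathsf P/\mathsf P+o(1)\sim-\omega^2$. So this fixed point is repelling. Theorem 3 of \cite{LW} states the comparison with $\gamma_t^\star$ without a stability hypothesis, and we do not recover that statement in the unstable case.
\end{remark}

\section{Key technical ingredients: describing iterates with few queries}

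The exponent $1/3$ in \cite{LW} comes from the Onsager coefficient. A residual of norm $\Delta$ could push a fraction $\Delta^{2/3}$ of the coordinates across a knot. We avoid this loss by estimating such counts with Stein's method, applied directly to the matrix $X$.

This requires $z_k$ to be close to a Lipschitz function of $X$, uniformly in $k$. We show that $z_k$ can be recomputed to accuracy $O(2^{-\ell})$ by a Lipschitz \emph{shadow} recursion that uses $O(\ell)$ matrix--vector products and $O(\ell)$ rounded numbers. The list of possible shadows does not depend on $k$, which removes the time horizon. Chaining over $\ell$ then removes the logarithms.

The shadows are inspired by determining modes for dissipative equations \cite{FP}. Conditioning on a bounded number of iterations to control a linearization follows \cite{Cel}. Stein identities have been used for the Lasso support size in \cite{BZ} and for finitely many AMP iterations in \cite{GSS}. The four lemmas below are proved in Appendix~\ref{app:aux}.

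\subsection{A Gaussian representation for adaptive queries}

The first lemma is the conditioning argument of \cite{Bol}, in the form used in \cite{LW22,LW}. A \emph{procedure} queries $Av_1,\dots,Av_d$, with $d<\min\{n,p\}$. Each $v_j$ lies in a prescribed block and may depend on everything constructed so far, and on randomness independent of $A$. Let $e_1,\dots,e_d$ be the Gram--Schmidt basis of the queries. If $v_j$ adds no new direction, choose a new unit vector $e_j$ in its block by a fixed rule. Let $P_{(j)}$ project onto the span of $e_1,\dots,e_j$, and write $P=P_{(d)}$ and $\V$ for its range. Define
\[
\phi_j=P_{(j-1)}^\perp Ae_j+\sum_{i<j}q_{ij}e_i,\qquad \Gamma=\sum_j\av{e_j,\cdot}\phi_j,\qquad Q=\sum_{i<j}q_{ij}\big(\av{e_j,\cdot}e_i+\av{e_i,\cdot}e_j\big).
\]
Here the $q_{ij}$ are fresh $\mathcal N(0,1/n)$ variables if $e_i,e_j$ lie in different blocks, and zero otherwise.

\begin{lemma}\label{lem:query}
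The $\phi_j$ are independent, and $\phi_j$ is standard Gaussian on the block opposite to $e_j$. For $v$ in the range of $P_{(j)}$,
\begin{equation}\label{eq:rep}
Av=\Gamma v+(\Gamma^*-Q)v,\qquad\text{and $(\Gamma^*-Q)v$ lies in the range of }P_{(j)}.
\end{equation}
If $A'$ is a fresh copy of $A$, the \emph{resampled matrix} $A'+P^\perp(A-A')P^\perp$ has the law of $A$ and is independent of everything the procedure has seen. It differs from $A$ by rank at most $2d$.
\end{lemma}

\subsection{The linearized recursion}

If $(\kappa_j)$ is admissible, $C_0$ is fixed and $\delta$ is a small enough constant, then
\begin{equation}\label{eq:perturb}
\text{any product of $r$ consecutive matrices }\begin{pmatrix}\kappa_j+\delta&\delta\\C_0&\kappa_j+\delta\end{pmatrix}\text{ has norm at most }Ce^{-cr}.
\end{equation}
Indeed, for $\delta=0$ the norm is at most $Cr\rho^r$, which is below $1/4$ for some fixed $r$. For that $r$ it stays below $1/2$ when $\delta$ is small. In particular $\prod(\kappa_j+\delta)\le Ce^{-cr}$.

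For a vector $D$ in a block and a number $b$, define
\[
T(A,D,b)(u,h)=\big(A(D\circ u)-bh,\ D\circ u\big).
\]
Part (i) of the next lemma is a relative of Haagerup's inequality \cite{Haa}.

\begin{lemma}\label{lem:linear}
There is a constant $\delta_0>0$ with the following property. Let $r\le\log^2n$, let $(\kappa_j)$ be admissible, and let $D_j\in\HH_j$ and $b_j$ be deterministic, with
\[
\|D_j\|_\infty\le2K^2,\qquad\|D_j\|\le\kappa_j+\delta_0,\qquad|b_j-\av{D_j}|\le\mu\le\delta_0 .
\]
Let $T$ be the composition of $r$ consecutive maps $T(A,D_j,b_j)$, and let $\mathsf Wu$ be the first component of $T(u,0)$. Each of the following holds with probability at least $1-e^{-cn}$.
\begin{enumerate}
\item[(i)] $\|T\|\le Ce^{-cr}$.
\item[(ii)] If $r\ge2$ is even and $M$ is a fixed vector, then $|\av{M,\diag\mathsf W}|\le Ce^{-cr}\big(n^{-1/2}\|M\|_\infty+\mu\av{|M|}\big)$.
\end{enumerate}
\end{lemma}

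We take $\delta_0$ small enough that products of $\kappa_j+\delta_0$ also decay exponentially.

\subsection{A local Stein inequality}

Let $u$ be a locally Lipschitz map from an open subset of $\R^{n\times p}$ to $\R^{n\times p}$, with derivative $\mathrm Du$. Its Gaussian divergence is
\[
\mathsf d(u)=\tr(X^\top u(X))-n^{-1}\tr\mathrm Du(X).
\]
Bounding a divergence by a change of variables is a known device; see \cite{UZ} and \cite[Appendix B]{CCLZ}. We need a local version.

\begin{lemma}\label{lem:div}
Let $0<\varrho\le C_0$. Let $S$ be the set of $X$ at which $u$ is differentiable, $\|u(X)\|_F\le\varrho$, $\|\mathrm Du(X)\|_{\rm HS}\le\varrho\sqrt n$, and
\[
\|u(X')-u(X)\|_F\le C_0\|X'-X\|_F\qquad\text{whenever }\|X'-X\|_F\le1/C_0 .
\]
If $\sqrt{x'/n}\le c(C_0)\varrho$, then $\PP\big(X\in S,\ |\mathsf d(u)|>3\varrho\sqrt{x'/n}\big)\le2e^{-x'}$.
\end{lemma}

\subsection{Chaining for sets}

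The Gaussian isoperimetric inequality \cite{Bor} states that $\N(S^t)\ge\Phi(\Phi^{-1}(\N(S))+t\sqrt n)$. By the log-concavity of $\Phi$, it implies
\begin{equation}\label{eq:iso}
\N(S^t)\ge\min\{\N(S)/\delta,\ 1-\delta\}\qquad\text{for }t=\sqrt{8\log(1/\delta)/n},\quad0<\delta<1 .
\end{equation}

\begin{lemma}\label{lem:sets}
Attach standard Gaussian vectors to the nodes of a forest with levels $\ell_0,\dots,L$ and at most $e^{C_0\ell^5}$ nodes at level $\ell$. Suppose each vector at level $\ell+1$ equals $g\cos\vartheta+g'\sin\vartheta$, where $g$ is its parent, $g'$ is standard Gaussian and independent of $g$, and $0\le\vartheta\le\min\{\pi/2,C_0e^{-\ell/C_0}\}$ is deterministic. Then, with $C=C(C_0,\ell_0)$, every closed set $S$ satisfies
\[
\PP(\text{some vector at level $L$ lies in }S)\le C\,\N(S^{C/\sqrt n}).
\]
\end{lemma}

\section{Discussion}

Under the contraction condition, the Gaussian description of AMP has error of order $n^{-1/2}$, and this error does not grow with time. Several questions remain.
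\begin{itemize}
\item The proof uses the Gaussian design throughout. We do not address the third question in \cite{LW}, on universality.
\item We do not treat the critical case, where the products of the $\kappa_j$ fail to decay exponentially.
\item Our statements concern the iterates. We do not prove that they converge for fixed $n$, or bound their distance to the Lasso or the Huber estimator.
\end{itemize}

\appendix

\section{Proof of the general results}\label{app:general}

We choose constants $m,\eta,t_0,\eta',B,\ell_0$ in this order, and finally $n_0$. A constant multiplying a positive power of $\eta$ or $\eta'$ never depends on $\eta$ or on later choices. All $o(1)$ terms are uniform in the run and in time. The event $\mathcal E$ is the intersection of the events described below, none of which refers to a particular run or time. It includes the bound $C$ on the norms of $A$ and of two independent copies $A',A''$.

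\subsection{The induction hypothesis}

Call $z$ \emph{spread} if $\av{\one_I(z+w)}\le K^2|I|+n^{-1/9}$ for all intervals $I$. Suppose that $z$ is spread, that $z',z''$ are within $r\le1$ of $z$, and that $\widehat F$ is within $r$ of $F$. Let $D$ be the vector of difference quotients of $\widehat F$ between $z'$ and $z''$, with derivatives where they coincide. At most $2rn$ coordinates move by more than $\sqrt r$, and few coordinates of $z+w$ are within $2\sqrt r$ of a knot. Hence $|D_i-F'(z)_i|\le Cr$ outside $C(\sqrt r+n^{-1/9})n$ coordinates, and
\begin{equation}\label{eq:slopes}
\|D-F'(z)\|\le C(r^{1/4}+n^{-1/18}).
\end{equation}

For a denoiser $F$ put
\[
h_F(z)=\frac1n\sum_i\int_0^{z_i}u\,\psi'(u+w_i)\,du,\qquad \bar b(F,\sigma)=\E\av{F'(\sigma g)} .
\]
Step 1 below constructs a space $\V_0$ of bounded dimension, with its map $\Gamma_0$. We prove by induction that, on $\mathcal E$, every run regular up to time $j$ has the following properties.
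\begin{enumerate}
\item[(a)] $z_j$ is spread, $\dist(f_{j-1},\V_0)\le\eta$, and $\|z_j-\Gamma_0f_{j-1}\|\le\eta$.
\item[(b)] $\av{\one_I(z_j+w)}\le C_1\Delta$ for all intervals $I\subset[-2K,2K]$ of length $n^{-2}$.
\item[(c)] For all denoisers $F$ and intervals $I\subset[-K,K]$,
\begin{gather*}
\big|h_F(z_j)-\E h_F(\sigma_jg)-\sigma_j^2\big(\av{F'(z_j)}-\bar b(F,\sigma_j)\big)\big|\le C_2\Delta,\\
\big|\av{\one_I(z_j+w)}-\E\av{\one_I(\sigma_jg+w)}\big|\le C_2\Delta .
\end{gather*}
\end{enumerate}
From now on, fix a run regular up to time $k$ and assume (a)--(c) at all times $j<k$. For $k=1$ nothing is assumed.

\subsection{Constructing the shadows}

\paragraph{Step 1: the base space.} Query $f_0$ and a fixed unit vector of $\R^n$. Then perform $t_0$ rounds. In each round, take an $\eta'$-net, with fixed coordinates in the basis $(e_i)$, of the vectors $f$ of norm at most $2K$ in each block of the current query space. Take also an $\eta'$-net of denoisers. For each pair $(f,F)$ query $F(\Gamma f)+\eta'\xi$, with a fresh standard Gaussian $\xi$. This defines $\V_0$, $P_0$ and $\Gamma_0$, with $d_0=\dim\V_0$ a constant.

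Let $\widetilde A=A'+P_0^\perp(A-A')P_0^\perp$. Then
\[
(A-\widetilde A)f=\sum_{i\le d_0}\av{(A-A')e_i,f}\,e_i+\sum_{i\le d_0}\av{e_i,f}\,P_0^\perp(A-A')e_i=:U\Lambda f,
\]
where $\Lambda f\in\R^{2d_0}$ lists the coefficients. With probability $1-e^{-cn}$, we have $\|\Gamma_0\|\le C$, all $\|\xi\|$ and $|q_{ij}|$ are at most $C$, and each query is at distance at least $c\eta'$ from the span of the earlier ones. Hold the auxiliary variables fixed. Since the Gram--Schmidt denominators are bounded below, $e_i,\Gamma_0,\widetilde A,U,\Lambda$ are then bounded Lipschitz functions of $X$ on a ball of constant radius around $X$.

\begin{lemma}\label{lem:tube}
With probability $1-e^{-cn}$ the following holds for every run as above. For $j<k$, let $\widehat F_j,\widehat b_j$ be within $\eta$ of $F_j,b_j$. Let $D_j$ be a vector of difference quotients of $\widehat F_j$ between two points within $\sqrt\eta$ of $z_j$. Then any $m$ consecutive maps $T(\widetilde A,D_j,\widehat b_j)$ compose to a map of norm at most $1/2$.
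\end{lemma}

\begin{proof}
Choose $m$ so that the bound in Lemma~\ref{lem:linear}(i) is at most $1/4$ for $r=m$. By (a) and \eqref{eq:slopes}, $D_j$ is within $C\eta^{1/8}$ of $F_j'(z_j)$. It is therefore within $C\eta^{1/8}$ of one of the boundedly many vectors $F'(\Gamma_0f)$, where $F$ and $f\in\V_0$ range over $\eta$-nets. It differs from that vector by more than $\eta^{1/16}$ in at most $C\eta^{1/8}n$ coordinates.

So the possible $D_j$ have an $\ell_\infty$-net of mesh $\eta^{1/16}$ and size $\exp(C\eta^{1/8}\log(1/\eta)n)$. By Lemma~\ref{lem:query}, this net is independent of $\widetilde A$. Apply Lemma~\ref{lem:linear}(i), with $\mu=0$, to all $m$-tuples from the net that satisfy its hypotheses. The union bound succeeds when $\eta$ is small. Passing from the net to $(D_j,\widehat b_j)$ changes the product by at most $C\eta^{1/16}\le1/4$.
\end{proof}

\paragraph{Step 2: shadows and labels.} Let $L=\lceil4\log_2n\rceil$, and let $B\ge2m$ be even. For $\ell_0\le\ell\le L$ put $j_\ell=\max\{1,k-B\ell\}$. Rounding at level $\ell$ means rounding toward zero to $2^{-\ell}\mathbb Z$.

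For $j_\ell\le j<k$, round the parameters of $F_j$, the number $b_j$ and the vector $\Lambda f_j$, obtaining $\widehat F_j,\widehat b_j,\widehat c_j$. Let $\widehat f_{j_\ell-1}\in\V_0$ have the rounded coordinates of $P_0f_{j_\ell-1}$. The \emph{shadow} at level $\ell$ is
\begin{equation}\label{eq:shadow}
\widehat z_{j_\ell}=\Gamma_0\widehat f_{j_\ell-1},\qquad
\widehat f_j=\widehat F_j(\widehat z_j),\qquad
\widehat z_{j+1}=\widetilde A\widehat f_j-\widehat b_j\widehat f_{j-1}+U\widehat c_j .
\end{equation}
We use right derivatives for $\widehat F_j$. If $j_\ell=1$, then $\widehat f_0$ is a multiple of $f_0$ and $\widehat z_1=A\widehat f_0$.

The run solves the recursion in \eqref{eq:shadow} up to an error $O(2^{-\ell})$ per step. By (a), it starts within $C\eta+O(2^{-\ell})$ of the shadow. The difference of the two sequences evolves by the maps in Lemma~\ref{lem:tube}. By induction on $j$, it stays below $\sqrt\eta/2$ when $\eta$ is small and $\ell_0$ is large, and
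\begin{equation}\label{eq:track}
\|\widehat z_j-z_j\|+\|\widehat f_{j-1}-f_{j-1}\|\le C\eta\,2^{-(j-j_\ell)/m}\one\{j_\ell>1\}+C2^{-\ell},\qquad j_\ell\le j\le k .
\end{equation}
The right side is $O(2^{-\ell})$ for $j\ge k-B\ell/2$.

Now fix the rounded numbers and replace $X$ by $X'$ with $\|X'-X\|_F\le c$. The new shadow solves the old recursion up to errors $C\|X'-X\|_F$. The same induction gives
\begin{equation}\label{eq:lip}
\|\widehat z_j(X')-\widehat z_j(X)\|+\|\widehat f_{j-1}(X')-\widehat f_{j-1}(X)\|\le C\|X'-X\|_F .
\end{equation}

We place all levels in one procedure. After the base queries, do the following for $\ell=\ell_0,\dots,L$.
\begin{itemize}
\item Query $\widehat f_j$ for $j_\ell\le j<k$. This computes the shadow, because $\widetilde A=A-U\Lambda$ and we may count $A'$ as external randomness.
\item For $j_\ell\le j\le k$, let $f^\ell_{j-1}$ have the rounded coordinates of the projection of $f_{j-1}$ onto the current query space. Then query $\widehat F_j(\Gamma f^\ell_{j-1})$ for $j_\ell\le j<k$.
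\end{itemize}
The resulting space $\V_\ell$ has dimension at most $C\ell^2$. The \emph{label} at level $\ell$ records the parity of $k$, the window lengths, and all rounded numbers up to level $\ell$, with times counted backward from $k$. These are at most $C\ell^4$ bounded numbers, so
\begin{equation}\label{eq:count}
\text{there are at most $e^{C\ell^5}$ possible labels at level $\ell$, over all runs and all $k$.}
\end{equation}
Each fixed label defines a procedure to which Lemma~\ref{lem:query} applies. We use the same auxiliary variables for all labels, so a longer label extends the procedure of a shorter one. From now on $\V,P,\Gamma,Q$ refer to level $L$. Put $x_\ell=x+C'\ell^5$, with $C'$ large enough for the union bounds below.

By \eqref{eq:track}, we have $\|f^\ell_{j-1}-f_{j-1}\|\le Ce^{-c\ell}$ if $k-j\le\ell$. For all $j_L\le j\le k$,
\begin{equation}\label{eq:iota}
\|f^L_{j-1}-f_{j-1}\|\le\iota_j:=C\eta\,2^{-(j-j_L)/m}\one\{j_L>1\}+n^{-3}.
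\end{equation}

\subsection{Controlling the residuals}

Put $v_j=\Gamma f_{j-1}$, $\zeta_j=z_j-v_j$ and $\bar b_j=\bar b(F_j,\sigma_j)$.

\paragraph{Step 3: Gaussian estimates.} We first record crude bounds. With probability $1-e^{-n^{2/3}}$, the following holds for all labels at level $L$. We have $\|\Gamma\|\le C$ and $\|Q\|\le n^{-1/8}$. For all $f,f'$ in one block of $\V$ with norms in $[1/(2K),2K]$, all denoisers $F$ and all intervals $I$, the quantities
\begin{equation}\label{eq:crude}
\|F(\Gamma f)\|^2,\quad\|F(\Gamma f)-F(\Gamma f')\|^2,\quad\av{\one_I(\Gamma f+w)},\quad\av{\one_I(\Gamma f+w),(\Gamma f')^2}
\end{equation}
are within $n^{-1/8}$ of their means, computed with the coordinates of $f,f'$ held fixed. For every set $\mathcal J$ of coordinates,
\begin{equation}\label{eq:ui}
\|\one_{\mathcal J}\circ\Gamma f\|^2\le C\sqrt{|\mathcal J|/n}+n^{-1/8}.
\end{equation}
Indeed, for fixed parameters Bernstein's inequality gives failure probability $e^{-cn^{3/4}}$. Nets of mesh $n^{-3}$ have size $e^{\mathsf{poly}(\log n)}$, and indicators are handled by enlarging or shrinking $I$. For \eqref{eq:ui}, apply the same argument to $\av{((\Gamma f)^2-t)_+}$ with $t=\sqrt{n/|\mathcal J|}$.

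We next prove sharp bounds. With probability $1-Ce^{-x}$, for $j_L\le j<k$ and all denoisers $F$,
\begin{gather}
\|(\Gamma^*-Q)F_j(v_j)-\bar b_jf_{j-1}\|+|h_{F_j}(v_j)-\E h_{F_j}(\sigma_jg)|\le E_j:=C(1+k-j)^3\Delta+C\iota_j,\label{eq:sharp}\\
\big|\|F(v_k)\|^2-\E\|F(\sigma_kg)\|^2\big|\le C\Delta.\label{eq:sharp2}
\end{gather}
Fix a label, a denoiser $F$, and the coordinates of $f$ and of a unit vector $e$. Each of
\[
\av{\Gamma e,F(\Gamma f)},\qquad h_F(\Gamma f),\qquad\|F(\Gamma f)\|^2
\]
is an average of independent terms. Write $F=F(0)+(F-F(0))$. If $(F,f)$ moves by $r$, the $i$-th term changes by a constant, plus a variable of sub-exponential norm $Cr$, plus a variable of sub-Gaussian norm $Cr(1+|a_i|+|w_i|)$. By the Bernstein and Hoeffding inequalities, the centered increment is at most $Cr\sqrt{x_\ell/n}$ with probability $1-Ce^{-x_\ell}$. In the same way, the centered value is at most $C\sqrt{x_\ell/n}$.

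By Gaussian integration by parts, the first quantity has mean $\bar b(F,\|f\|)\av{e,f}$. Consider
\[
\Theta^\ell=(\Gamma^*-Q)\widehat F_j(\Gamma f_{j-1}^\ell)-\bar b(\widehat F_j,\|f_{j-1}^\ell\|)\,f^\ell_{j-1},
\]
with $\widehat F_j$ rounded at level $\ell$. Since $\widehat F_j(\Gamma f^\ell_{j-1})$ was queried at level $\ell$, \eqref{eq:rep} shows that $\Theta^\ell\in\V_\ell$. So $\Theta^\ell$ and $\Theta^{\ell+1}-\Theta^\ell$ can be tested against a $\frac12$-net of unit vectors $e\in\V_{\ell+1}$. The compression of $Q$ to $\V_{\ell+1}$ has norm at most $C\sqrt{x_\ell/n}$ with probability $1-Ce^{-x_\ell}$. A union bound using \eqref{eq:count} gives
\[
\|\Theta^\ell\|\le C\sqrt{x_\ell/n},\qquad\text{and}\qquad\|\Theta^{\ell+1}-\Theta^\ell\|\le Ce^{-c\ell}\sqrt{x_\ell/n}\quad\text{if }\ell\ge k-j .
\]
Sum from $\ell=\min\{L,\ell_0+k-j\}$ to $L$ and use \eqref{eq:iota}. This bounds the first term of \eqref{eq:sharp}. The same telescoping sum for the other two quantities gives the rest of \eqref{eq:sharp} and \eqref{eq:sharp2}. For \eqref{eq:sharp2}, the union bound also runs over the $e^{C\ell}$ roundings of $F$.

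\paragraph{Step 4: contraction of the residual.} As in \cite{LW}, we treat the direction $f_{j-1}$ separately. Let $j_L\le j<k$, and suppose that $\|\zeta_j\|\le\sqrt\eta$. By \eqref{eq:rep}, \eqref{eq:iota} and \eqref{eq:sharp},
\[
\zeta_{j+1}=\Xi+O(E_j+n^{-1/8}\|\zeta_j\|),\qquad
\Xi=\Gamma^*\big(F_j(z_j)-F_j(v_j)\big)+(\bar b_j-b_j)Pf_{j-1}\in\V .
\]
Write $F_j(z_j)-F_j(v_j)=D\circ\zeta_j$. For a unit vector $e\in\V\cap\HH_{j-1}$ orthogonal to $Pf_{j-1}$,
\[
|\av{\Xi,e}|\le\|D\circ\Gamma e\|\,\|\zeta_j\|\le(\kappa_j+C\eta^c)\|\zeta_j\| .
\]
To see the last inequality, note that $D$ and $F_j'(v_j)$ differ by $O(\sqrt\eta)$ outside $C\eta^{1/4}n$ coordinates. So \eqref{eq:ui} lets us replace $D$ by $F_j'(v_j)$. Orthogonal coordinate vectors give independent Gaussians, so \eqref{eq:crude} yields $\|F_j'(v_j)\circ\Gamma e\|^2=\|F'_j(v_j)\|^2+o(1)$. Finally apply \eqref{eq:slopes}.

In the remaining direction we use
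\[
h_F(z)-h_F(v)=\av{v,F(z)-F(v)}+O(\|z-v\|^2).
\]
Together with (c) at time $j$ and \eqref{eq:sharp}, this gives
\[
\av{\Xi,Pf_{j-1}}=h_{F_j}(z_j)-h_{F_j}(v_j)+(\bar b_j-b_j)\sigma_j^2+O(\iota_j+\|\zeta_j\|^2)=O(C_2\Delta+E_j+\|\zeta_j\|^2).
\]
For small $\eta$ we conclude that
\[
\|\zeta_{j+1}\|\le(\kappa_j+\delta_0)\|\zeta_j\|+C(C_2\Delta+E_j).
\]
Initially $\|\zeta_{j_L}\|\le C\eta$ by (a), and $\zeta_1=0$. By \eqref{eq:perturb} and induction on $j$, the condition $\|\zeta_j\|\le\sqrt\eta$ persists, and
\begin{equation}\label{eq:res}
\|\zeta_j\|\le C\eta\,e^{-c(j-j_L)}\one\{j_L>1\}+C(1+C_2)(1+k-j)^3\Delta .
\end{equation}
For large $B$, this gives $\|\zeta_j\|\le C(1+C_2)\Delta$ for $\max\{1,k-t_0\}\le j\le k$.

\paragraph{Step 5: property (a) at time $k$.} Since $\Delta\le n^{-1/4}$, only $O(n^{3/4})$ coordinates of $\zeta_k$ exceed $n^{-1/8}$ in absolute value. So \eqref{eq:crude} shows that $z_k$ is spread once $n$ is large.

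If $N_1,N_2$ are centered, jointly Gaussian and have equal variances, then every Lipschitz $\psi$ satisfies
\begin{equation}\label{eq:hermite}
\E(\psi(N_1)-\psi(N_2))^2\le\E\psi'(N_1)^2\cdot\E(N_1-N_2)^2 .
\end{equation}
This follows from the Hermite expansion and the inequality $1-r^q\le q(1-r)$ for $|r|\le1$.

Let $i_0=\max\{0,k-1-t_0\}$. For $i_0\le j<k$ we construct $f_j'$ in the space reached after $j-i_0$ base rounds, with $\|f_j'\|=\|Pf_j\|$. Take $f'_{i_0}$ to be a positive multiple of the initial query in its block, so that $f_0'=f_0$ if $i_0=0$. Given $f'_{j-1}$, the relations \eqref{eq:crude}, \eqref{eq:hermite}, \eqref{eq:res} and \eqref{eq:slopes} give
\[
\|F_j(\Gamma f'_{j-1})-f_j\|\le\kappa_j\|f_{j-1}'-f_{j-1}\|+o(1),\qquad\|F_j(\Gamma f'_{j-1})\|=\|Pf_j\|+o(1).
\]
The next round contains a query within $C\eta'$ of $F_j(\Gamma f'_{j-1})$. Rescale it to obtain $f_j'$. By admissibility,
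\[
\dist(f_{k-1},\V_0)\le C\rho^{t_0}+C\eta'+o(1),
\]
with $C$ independent of $t_0$ and $\eta'$. Also $\|z_k-\Gamma_0f_{k-1}\|\le\|\zeta_k\|+C\dist(f_{k-1},\V_0)$. Taking $t_0$ large and $\eta'$ small proves (a).

\subsection{Stein's identity for the iterates}

\paragraph{Step 6: the test functions.} For $\sigma\in[1/(2K),2K]$ we use two families of coordinatewise maps $\chi$. For a denoiser $F$, with coordinate functions $F_i$, put
\[
\chi_i(z)=F_i(z)-\int_0^1\E F_i\big(tz+\sqrt{1-t^2}\,\sigma Z\big)\,dt .
\]
Apply the same interpolation to an antiderivative of $F_i$ and differentiate in $t$. This shows that $\av{z,\chi(z)}-\sigma^2\av{\chi'(z)}$ equals $h_F(z)-\sigma^2\av{F'(z)}$ minus its mean at $z=\sigma g$.

For an interval $I\subset[-3K,3K]$, let $\chi_i$ be the bounded solution of Stein's equation
\[
z\chi_i(z)-\sigma^2\chi_i'(z)=\one_I(z+w_i)-\PP(\sigma Z+w_i\in I).
\]
For $\sigma=1$ it is
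\[
\chi_i(z)=\frac{\Phi(z)\,\PP(Z+w_i\in I,\,Z>z)-\Phi(-z)\,\PP(Z+w_i\in I,\,Z\le z)}{\mathsf n(z)},
\]
and other values of $\sigma$ follow by scaling. In particular $|\chi_i|\le C|I|$.

These formulas give three properties in both families. First, $|\chi_i(0)|$ and $|\chi_i'|$ are at most $C$. Second, moving $\sigma$ and the parameters of $F$ or $I$ by $r$ changes $\chi_i(z)$ by at most $Cr(1+|z|+|w_i|)$. Third, moving these parameters and $z$ by $r$ changes $\chi'_i(z)$ by at most $Cr(1+|z|+|w_i|)^2$, unless $z+w_i$ is within $2r$ of a knot or an endpoint.

Take $\sigma=\sigma_k$, and let $\widehat\chi$ have the parameters rounded at level $\ell$. Using the shadow at level $\ell$, put $\chi^\ell=\widehat\chi(\widehat z_k)$ and $M^\ell=\widehat\chi'(\widehat z_k)$. Since $z_k$ is spread, \eqref{eq:track} and the argument for \eqref{eq:slopes} give
\begin{equation}\label{eq:tests}
\|\chi^\ell-\chi(z_k)\|+\|M^\ell-\chi'(z_k)\|\le Ce^{-c\ell}.
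\end{equation}
Here and below, negative powers of $n$ are absorbed into $e^{-c\ell}$, which is possible because $\ell\le L$.

\paragraph{Step 7: bounding the divergence.} By symmetry assume that $k$ is odd; otherwise transpose $X$. For a fixed label and a fixed rounded test, define the matrix field
\[
u^\ell(X)=n^{-1}\chi^\ell\,\widehat f_{k-1}^{\,\top},
\]
using the shadow at level $\ell$ and holding the auxiliary variables fixed. It is locally Lipschitz on the open set where the base queries are linearly independent. The chain rule holds almost everywhere, because the gradient of a Lipschitz function vanishes almost everywhere on each level set. We discard the finitely many resulting null sets.

Let $J_j$ be the derivative of $X\mapsto(\widehat z_j,\widehat f_{j-1})$, with the Frobenius norm on its domain. By \eqref{eq:lip}, $\|J_j\|\le C$. Put $\widehat D_j=\widehat F'_j(\widehat z_j)$, and rewrite \eqref{eq:shadow} as
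\[
\widehat z_{j+1}=A\widehat f_j-\widehat b_j\widehat f_{j-1}+U(\widehat c_j-\Lambda\widehat f_j).
\]
For $j\ge j_*:=\max\{1,k-B\ell/2\}$, the last bracket is $O(2^{-\ell})$. Differentiating in a direction $\dot X$ gives
\begin{equation}\label{eq:J}
J_{j+1}\dot X=T(A,\widehat D_j,\widehat b_j)J_j\dot X+(\dot A\widehat f_j,0)+R_j\dot X+R_j'\dot X .
\end{equation}
Here $\|R_j\|\le C2^{-\ell}$, while $R_j'$ has bounded norm and bounded rank. If $j_*=1$, then $J_1\dot X=(\dot A\widehat f_0,0)$.

We may replace $A$ by $\widetilde A$ inside $T$, since the difference can be absorbed into $R_j'$. Compare levels $\ell$ and $\ell+1$ in the norm $n^{-1/2}\|\cdot\|_{\rm HS}$, noting that all maps have rank at most $n+p$. By \eqref{eq:slopes} and \eqref{eq:track}, the two recursions differ by $Ce^{-c\ell}$ per step in this norm. Lemma~\ref{lem:tube} damps these errors and the initial difference. Hence the two maps $J_k$ differ by at most $Ce^{-c\ell}$. With \eqref{eq:tests}, we obtain
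\[
\|u^{\ell+1}-u^\ell\|_F+n^{-1/2}\|\mathrm D(u^{\ell+1}-u^\ell)\|_{\rm HS}\le\varrho_\ell:=Ce^{-c\ell}.
\]
Take $c$ small enough that $\varrho_L\ge n^{-1/10}$. The corresponding bound for $u^{\ell_0}$ is $C$, and \eqref{eq:lip} supplies the Lipschitz condition of Lemma~\ref{lem:div}. Apply that lemma with $x'=x_\ell$ to all labels and rounded tests. On an event of probability $1-Ce^{-x}$,
\begin{equation}\label{eq:divbound}
|\mathsf d(u^L)|\le C\Delta+\sum_\ell3\varrho_\ell\sqrt{x_\ell/n}\le C\Delta .
\end{equation}
This constant does not depend on $C_1$ or $C_2$.

\paragraph{Step 8: evaluating the divergence.} All hats now refer to level $L$. For $j\ge j_*$ we have $\|\widehat z_j-z_j\|_\infty\le n^{-3}$. So (b) gives
\[
\max_{j_*\le j<k}|\widehat b_j-\av{\widehat D_j}|\le\mu:=C(1+C_1)\Delta .
\]
For each label, let $\bar A=A''+P^\perp(A-A'')P^\perp$. By Lemma~\ref{lem:query}, it is independent of the $\widehat D_j$ and of $M^L$. We include in $\mathcal E$ the conclusions of Lemma~\ref{lem:linear} for $\bar A$, with $M=M^L$ or $M=\widehat D_{k-1}$. We do so for all labels, rounded tests and consecutive products that satisfy its hypotheses. By \eqref{eq:slopes}, those of our run do.

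Replace $A$ by $\bar A$ inside $T$ in \eqref{eq:J}. This adds a term of bounded norm and rank at most $CL^2$. Write $T_j=T(\bar A,\widehat D_j,\widehat b_j)$. Iterating, and taking $B$ large, we find that $J_k$ differs from the map
\[
\dot X\longmapsto\sum_{j=j_*}^kT_{k-1}\cdots T_j\,(\dot A\widehat f_{j-1},0)
\]
by at most $CL^2$ in trace norm. Let $\mathsf W_{i,j}$ map $u$ to the first component of $T_{i-1}\cdots T_j(u,0)$, with $\mathsf W_{j,j}=I$. For $j<k$, the second component of $T_{k-1}\cdots T_j(u,0)$ is $\widehat D_{k-1}\circ\mathsf W_{k-1,j}u$.

Now $\mathrm Du^L\dot X=n^{-1}\big[(M^L\circ\dot z)\widehat f_{k-1}^{\,\top}+\chi^L\dot f^\top\big]$, where $(\dot z,\dot f)=J_k\dot X$. The map $\dot X\mapsto G\dot Xvv'^\top$ has trace $(\tr G)\,v^\top v'$. The map $\dot X\mapsto G\dot X^\top vv'^\top$ has trace $v^\top Gv'$. Terms of the second kind, and their transposed versions, contribute $O(1/n)$ to $n^{-1}\tr\mathrm Du^L$. Therefore
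\begin{align*}
n^{-1}\tr\mathrm Du^L={}&\sum_{j\equiv k}\av{M^L,\diag\mathsf W_{k,j}}\av{\widehat f_{j-1},\widehat f_{k-1}}\\
&+\sum_{j\not\equiv k}\av{\widehat D_{k-1},\diag\mathsf W_{k-1,j}}\av{\widehat f_{j-1},\chi^L}+O(L^2/n),
\end{align*}
where congruences are modulo $2$.

The term $j=k$ is $\av{M^L}\|\widehat f_{k-1}\|^2$. The term $j=k-1$, absent if $k=1$, is $\av{\widehat D_{k-1}}\av{\widehat f_{k-2},\chi^L}$. Lemma~\ref{lem:linear}(ii) bounds all the others. On the other hand,
\[
\tr(X^\top u^L)=\av{\chi^L,A\widehat f_{k-1}}=\av{\chi^L,\widehat z_k}+\widehat b_{k-1}\av{\chi^L,\widehat f_{k-2}}+O(n^{-3}).
\]
The Onsager terms cancel up to $C\mu\|\chi^L\|$. So \eqref{eq:divbound} yields
\begin{equation}\label{eq:stein}
\big|\av{\widehat z_k,\chi^L}-\widehat\sigma_k^2\av{M^L}\big|\le C\Delta+C\mu\big(\|\chi^L\|+\av{|M^L|}\big),
\end{equation}
with $C$ independent of $C_1$ and $C_2$.

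\paragraph{Step 9: closing the induction.} Apply \eqref{eq:stein} to a grid interval $I$ of length at most $2n^{-2}$, and put $\pi=\av{\one_I(\widehat z_k+w)}$. Here $\|\chi^L\|+\av{|M^L|}\le C(\pi+n^{-2})$. Hence $\pi\le C\Delta+C\mu\pi$. Since $\mu=o(1)$, we get $\pi\le2C\Delta$. As $\|\widehat z_k-z_k\|_\infty\le n^{-3}$, this proves (b) with $C_1=2C$.

For a general test, \eqref{eq:stein} gives the bound $C(1+C_1)\Delta$. By (b) at time $k$, removing the hats costs at most $C(1+C_1)\Delta$. This proves (c) with $C_2=C(1+C_1)$. The value of $C_2$ affected Steps 4 and 5 only through \eqref{eq:res} and the choice of $n_0$. So all constants are independent of $k$, and the induction is complete.

\subsection{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:family}}

Part (i) follows from (c), \eqref{eq:sharp2} and \eqref{eq:res}.

For (ii), attach to each label at level $\ell$ the vector $g^\ell=\Gamma f^\ell_{k-1}/\|f^\ell_{k-1}\|$. The label fixes the coordinates of $f^\ell_{k-1}$, so $g^\ell$ is exactly standard Gaussian. Keep only labels for which these coordinate vectors have norm at least $1/(2K)$ and consecutive ones form an angle at most $\min\{\pi/2,Ce^{-c\ell}\}$. On $\mathcal E$, every regular run has such a label, and $\|z_k/\sigma_k-g^L\|\le C\Delta$ by \eqref{eq:res}. Now apply Lemma~\ref{lem:sets}.

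For (iii), intersect $\mathcal E$ with an independent event of probability $1-e^{-x}$. Fix $k$, and let $\nu_k$ be the sub-probability law of $z_k/\sigma_k$ on the event that $\mathcal E$ holds and the run is regular up to time $k$. By (ii) and \eqref{eq:iso}, every closed $S$ satisfies
\[
\nu_k(S)\le\min\{C\N(S^{C\Delta}),\,1-e^{-x}\}\le\N(S^{C'\Delta}).
\]
Strassen's theorem \cite{Str} says that two probability laws $\nu,\nu'$ on Polish spaces have a coupling supported on a closed relation $\mathcal R$ if $\nu(S)\le\nu'(\mathcal R(S))$ for all closed $S$. Put the missing mass of $\nu_k$ at an isolated point related to every vector, and relate two vectors when they are within $C'\Delta$. The theorem gives a coupling with $\N$. Draw $g_k$ from its conditional law, using fresh randomness for each $k$. The required bound then holds almost surely on $\mathcal E$, for all $k$ at once. \qed

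\medskip
For Proposition~\ref{prop:family}, take $B\ge K$, so that $j_L=1$. Then \eqref{eq:res} gives $\|z_j-\Gamma f_{j-1}\|\le C\Delta\log^3n$ for all $j\le k$. Apply Gram--Schmidt to $Pf_0,\dots,Pf_{k-1}$, completing within the appropriate block of $\V$ if necessary. Round the resulting frame $(e_j')_{j\le k}$ to an $n^{-3}$-net of orthonormal frames.

For each fixed label and rounded frame, $(\Gamma e_j')_{j\le k}$ is standard Gaussian on $\prod_{j\le k}\HH_j$. There are at most $e^{C\log^5n}$ choices, so the law of the selected family is at most $e^{C\log^5n}\N$. As above, \eqref{eq:iso} and Strassen's theorem couple it to a standard Gaussian family within distance $C\sqrt{(x+\log^5n)/n}$. Take as coefficients the Gram--Schmidt coordinates of $Pf_{j-1}$, rescaled to have norm $\sigma_j$. \qed

\section{Proofs for sparse and robust regression}

Put $\bar\theta=\sqrt n\theta^\star$ and $\bar\varepsilon=\sqrt n\varepsilon$, and multiply all thresholds by $\sqrt n$. Both algorithms are runs \eqref{eq:run} with
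\[
f_0=\bar\theta,\qquad z_{2t-1}=\sqrt n(r_t-\varepsilon),\qquad z_{2t}=\sqrt n(\theta_{t+1}-\theta^\star).
\]
We apply Theorem~\ref{thm:main} with a larger $K$ and a suitable $\rho$, and verify regularity by induction on $t$.

\subsection{Proof of Theorem~\ref{thm:sparse}}

The denoisers are $z\mapsto z+\bar\varepsilon$ at odd times and $z\mapsto\bar\theta-\ST_\tau(\bar\theta+z)$ at even times. Define
\[
R(s,\tau)=\E\|\bar\theta-\ST_\tau(\bar\theta+\sqrt sg)\|^2,\qquad\Psi(s)=\|\bar\varepsilon\|^2+\min_\tau R(s,\tau),
\]
so that $\alpha_{t+1}^{\star2}=\Psi(\alpha_t^{\star2})$. In the next lemma, part (i) is a quantitative form of the quasi-convexity in \cite{MMB}, and the concavity in (iii) is from \cite{DMM}.

\begin{lemma}\label{lem:risk}
Uniformly for $s$ in a fixed compact subset of $(0,\infty)$, the following hold.
\begin{enumerate}
\item[(i)] $R(s,\cdot)$ has a unique minimizer $\tau(s)\in(0,C]$. For each $r>0$ there is $c(r)>0$ such that $R(s,\tau)\ge R(s,\tau(s))+c(r)$ whenever $|\tau-\tau(s)|\ge r$.
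\item[(ii)] $R(s,\tau(s))\ge s\,\E\av{\one\{|\bar\theta+\sqrt sg|>\tau(s)\}}\ge c$.
\item[(iii)] $\Psi$ is nondecreasing, and $\log\Psi$ is a $(1-c)$-Lipschitz function of $\log s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\mu+Z$ and $\mathsf r(\mu,\omega)=\E(\ST_\omega(Y)-\mu)^2$. Then $R(s,\omega\sqrt s)=\frac sn\sum_i\mathsf r(\mu_i,\omega)$ with $\mu_i=\bar\theta_i/\sqrt s$. Differentiating,
\[
\frac1n\sum_i\partial_\omega\mathsf r(\mu_i,\omega)=2\mathsf n(\omega)\mathsf H(\omega),\qquad
\mathsf H(\omega)=\frac1n\sum_i\sum_\pm\int_{-\infty}^{\pm\mu_i}u\,e^{\omega u-u^2/2}\,du .
\]
We have $\mathsf H(0)<0$, and $\mathsf H'\ge c$ on bounded sets. The assumptions on $\|\theta^\star\|_1$ and $\|\theta^\star\|_2$ give at least $cn$ indices with $|\mu_i|\ge c$. Hence $\mathsf H(\omega)\ge ce^{c\omega}-C$, which proves (i).

Use $\ST_\omega(Y)-\mu=Z-\clip_\omega(Y)$ in one factor of the square and integrate by parts. This gives
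\[
\mathsf r=\PP(|Y|>\omega)+\tfrac\omega2\,\partial_\omega\mathsf r+\mu\,\E[Y\one\{|Y|\le\omega\}].
\]
The last term is nonnegative, and the middle terms sum to zero at the minimizer. This proves (ii).

Finally, $\partial_\mu\mathsf r=2\mu\PP(|Y|\le\omega)$. So the $s$-derivative of $s\,\mathsf r(\bar\theta_i/\sqrt s,\omega)$ is $\mathsf r-\mu^2\PP(|Y|\le\omega)$. This is nonnegative and nondecreasing in $|\mu|$. Taking the infimum over $\omega$, we see that $\Psi$ is nondecreasing and concave. Also $\|\bar\varepsilon\|^2\le\Psi\le\alpha_1^{\star2}$. Thus $0\le s\Psi'/\Psi\le1-\|\bar\varepsilon\|^2/\Psi\le1-c$.
\end{proof}

Suppose that the run is regular up to time $2t$, with $\kappa_{2i}\le1-c$ for $i<t$, and that $s_t=\|r_t\|_2^2$ satisfies $|\log s_t-\log\alpha_t^{\star2}|\le C_3\Delta$. For $t=1$ this follows from Theorem~\ref{thm:main}(i). Let $K_1$ be a large constant.

\paragraph{Bounded thresholds.} Extend the run with any $\tau\le K_1$. By Theorem~\ref{thm:main}(i), $\sigma_{2t+1}^2=R(s_t,\tau)+O(\Delta)$, which is bounded above and below. One extra factor $\kappa_{2t}\le\sqrt{p/n}$ does not affect admissibility for the enlarged $K$. So the extended run is regular, and a second application gives
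\begin{equation}\label{eq:crit}
\|r_{t+1}(\tau)\|_2^2=\|\bar\varepsilon\|^2+R(s_t,\tau)+O(\Delta),\qquad0\le\tau\le K_1 .
\end{equation}

\paragraph{Large thresholds.} In this paragraph $C$ does not depend on $K_1$. Let $z=z_{2t}$ and $\mathcal J=\{i:|\bar\theta_i|+|z_i|>K_1\}$, so that $|\mathcal J|\le Cn/K_1^2$. A standard Gaussian vector has squared norm at most $C/K_1$ on every coordinate set of this size, except with exponentially small probability. By Theorem~\ref{thm:main}(ii), we may therefore assume that $\|\one_{\mathcal J}\circ z\|^2\le C/K_1$ for all $t$.

For $\tau>K_1$, the vector $\ST_\tau(\bar\theta+z)-\ST_\tau(\bar\theta)$ is bounded entrywise by $\one_{\mathcal J}\circ|z|$, and the Onsager coefficient is at most $|\mathcal J|/n$. Hence
\[
\sqrt n\,r_{t+1}(\tau)=\bar\varepsilon+X\clip_\tau(\bar\theta)+O(K_1^{-1/2}),\qquad R(s_t,\tau)=\|\clip_\tau(\bar\theta)\|^2+O(K_1^{-1/2}).
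\]
Gaussian concentration on a polynomial-size grid of $\tau\le K\sqrt n$ gives
\[
\|\bar\varepsilon+X\clip_\tau(\bar\theta)\|^2=\|\bar\varepsilon\|^2+\|\clip_\tau(\bar\theta)\|^2+o(1)
\]
for all $\tau$, with probability $1-e^{-\sqrt n}$. So \eqref{eq:crit} holds for $\tau>K_1$ with error $CK_1^{-1/2}$. By Lemma~\ref{lem:risk}(i), no such $\tau$ is selected when $K_1$ is large.

\paragraph{State evolution.} It follows that $s_{t+1}=\Psi(s_t)+O(\Delta)$ and $\tau_{t+1}=\tau(s_t)+o(1)$. By Lemma~\ref{lem:risk}(iii), the bound on $\log s_t$ propagates when $C_3$ is large. Consequently $\sigma_{2t+1}=\|\widehat\theta_{t+1}-\theta^\star\|_2=\gamma_{t+1}^\star+O(\Delta)$.

The sequence $\alpha_t^\star$ is nonincreasing, since $\Psi$ is nondecreasing and at most $\alpha_1^{\star2}$. By Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:risk}(ii),
\[
\kappa_{2t}^2\le\gamma_{t+1}^{\star2}/\alpha_t^{\star2}+o(1)\le\gamma_{t+1}^{\star2}/\alpha_{t+1}^{\star2}+o(1)\le1-c .
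\]
Since $\kappa_j=1$ for odd $j$, the run is regular up to time $2t+2$. Theorem~\ref{thm:main}(iii) completes the proof, because $\sigma_k$ differs from its state evolution value by $O(\Delta)$ and $\|g_k\|\le C$ on $\mathcal E$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

With $u=X\theta^\star$, we have $\theta^{\star\top}(\theta_2-\theta^\star)=\|u\|_2^2-1+u^\top\varepsilon$. By rotation invariance, $\sqrt n$ times this has the law of $n^{-1/2}\sum_{i\le n}(Z_i^2-1+Z_i)$, whose summands have variance $3$. By Cram\'er's moderate deviation theorem, it exceeds $\sqrt{6x}$ with probability at least $e^{-1.1x}$ for $C\le x\le\sqrt n$. On the other hand, $\sqrt n\,\alpha_1^\star\theta^{\star\top}v\sim\mathcal N(0,2)$ exceeds $\sqrt{5x}$ with probability at most $e^{-1.25x}$. The claim follows because $\sqrt6-\sqrt5>1/5$. \qed

\subsection{Proof of Theorem~\ref{thm:robust}}

The denoisers are $z\mapsto\clip_{\tau_t}(z+\bar\varepsilon)/\widehat{\mathsf P}_t(\tau_t)$ at odd times and $z\mapsto-z$ at even times.

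\paragraph{An invariant interval.} The noise assumptions give $\mathsf M\ge\frac12\E\min\{W^2,\bar\lambda^2\}\ge c$, so $V\ge c$. By Chebyshev's inequality, $\tau(s)$ and $V(s)$ are bounded for bounded $s$. As $s\to\infty$, uniformly under our assumptions, $\tau(s)/\sqrt s\to\omega$, where $\PP(|Z|\le\omega)=\nu$. Hence
\[
\frac{V(s)}s\longrightarrow\frac{\E\min\{Z^2,\omega^2\}}{\nu}=1-\frac{2\omega}\nu\big(\mathsf n(\omega)-\omega\Phi(-\omega)\big)\le1-c .
\]
So there is an interval $[s_-,s_+]\subset(0,\infty)$, depending only on $K$ and containing $\gamma_1^2$, which $V$ maps into $[2s_-,s_+-1]$.

\paragraph{The induction.} Suppose that the run is regular up to time $2t-1$ and that $\gamma_t^2\in[s_-,s_+]$. By Theorem~\ref{thm:main}(i), $\widehat{\mathsf P}_t(\tau)=\mathsf P(\gamma_t^2,\tau)+O(\Delta)$ for bounded $\tau$. The function $(1-\bar\lambda/\tau)\mathsf P(\gamma_t^2,\tau)$ has derivative at least $c$ near $\tau(\gamma_t^2)$. Hence $\tau_t=\tau(\gamma_t^2)+O(\Delta)$.

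We have $\kappa_{2t-1}^2=1/\widehat{\mathsf P}_t(\tau_t)\le1/\nu$ and $\kappa_{2t}^2=\nu$. By the definition of $\tau_t$,
\[
\kappa_{2t-1}^2\kappa_{2t}^2\le1-\bar\lambda/\tau_t\le1-c .
\]
Two further applications of Theorem~\ref{thm:main}(i) give $\nu\alpha_t^2=V(\gamma_t^2)+O(\Delta)$ and $\gamma_{t+1}^2=\nu\alpha_t^2+O(\Delta)$. So $\gamma_{t+1}^2\in[s_-,s_+]$, and the run is regular up to time $2t+1$. Theorem~\ref{thm:main}(iii) gives the Gaussian vectors.

Finally, $V''$ is bounded on $[s_-,s_+]$. So $d_t=|\gamma_t^2-\gamma_t^{\star2}|$ satisfies $d_1=0$ and
\[
d_{t+1}\le\big(|V'(\gamma_t^{\star2})|+Cd_t\big)d_t+C\Delta .
\]
Under stability, \eqref{eq:perturb} and induction give $d_t\le C\Delta$ for all $t$. \qed

\subsection{Proof of Proposition~\ref{prop:stable}}

First let $W\sim\mu_\star$, and let subscripts denote partial derivatives. The law of $Y$ is symmetric and unimodal. Hence $\mathsf P_s=\frac12\mathsf P_{\tau\tau}\le0$, and $q:=\tau\mathsf P_\tau/\mathsf P\in(0,1]$. Also $2s\mathsf P_s+\tau\mathsf P_\tau\ge0$, because $\PP(|W/t+\sqrt sZ|\le\tau)$ increases with $t$. Integration by parts gives
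\[
\mathsf M_s=(1-q)\mathsf P,\qquad\mathsf M_\tau=2\tau(1-\mathsf P),\qquad
\mathsf M-s\mathsf M_s-\tau^2(1-\mathsf P)=\E[WY\one\{|Y|\le\tau\}]>0 .
\]
Put $\beta=1-\bar\lambda/\tau(s)$, so that $\beta\mathsf P=\nu$ and $V=\beta^2\mathsf M/\nu$. Differentiating $\beta\mathsf P=\nu$ yields
\[
0\le\frac{2s\tau'(s)}{\tau(s)}\le\omega:=\frac{\beta q}{1-\beta+\beta q}\le\beta .
\]
It follows that
\[
0\le\frac{sV'}V\le\frac{s\mathsf M_s}{\mathsf M}+\omega\,\frac{\tau^2(1-\mathsf P)}{\mathsf M}+\omega\,\frac{1-\beta}\beta .
\]
At a fixed point, $\mathsf M=s\mathsf P/\beta$. There $s\mathsf M_s/\mathsf M=\beta(1-q)$ and $\tau^2(1-\mathsf P)/\mathsf M<1-\beta+\beta q$. So
\[
V'<\beta(1-q)+\beta q+(1-\beta)=1 .
\]
Thus $V$ is nondecreasing and crosses the diagonal only downward. The construction of $[s_-,s_+]$ also applies to $\mu_\star$, as it uses only tightness and $W\not\equiv0$. So $V$ has a unique fixed point, which attracts the whole interval.

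By compactness in $(\nu,\bar\lambda)$, a fixed iterate of $V$ has derivative at most $1/4$ on $[s_-,s_+]$. The functions $\mathsf P,\mathsf M$ and their first derivatives are integrals of functions of bounded variation against the law of $W$. A small change of that law in Kolmogorov distance is therefore a small $C^1$ change of $V$. The same iterate then has derivative at most $1/2$ in absolute value, which implies stability. \qed

\section{Proofs of the auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:query}}

We claim that, given the first $j$ steps, $P_{(j)}^\perp AP_{(j)}^\perp$ is distributed as $P_{(j)}^\perp A'P_{(j)}^\perp$. If so, then given those steps $P_{(j)}^\perp Ae_{j+1}$ is a projected standard Gaussian vector, independent of $P_{(j+1)}^\perp AP_{(j+1)}^\perp$. The rest of $Ae_{j+1}$ is already known. The claim follows by induction, and it gives the statements about the resampled matrix. The $q_{ij}$ supply the missing coordinates, so $\phi_{j+1}$ is standard Gaussian given the past.

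We have $\av{\phi_i,e_j}=\av{e_i,Ae_j}$ for $i<j$, $\av{\phi_j,e_j}=0$, and $\av{\phi_i,e_j}=q_{ji}$ for $i>j$. Hence
\[
(\Gamma^*-Q)e_j=\sum_{i<j}\big(\av{e_i,Ae_j}-q_{ij}\big)e_i=Ae_j-\phi_j,
\]
which is \eqref{eq:rep}. \qed

\subsection{Proof of Lemma~\ref{lem:linear}}

Index the maps by $1,\dots,r$. Consider a procedure with $d\ge r$ queries, and put $\delta=C\sqrt{(d+x')/n}$ with $1\le x'\le cn$. Bernstein's inequality, Gaussian concentration and a net of the sphere in $\R^d$ give the following with probability $1-Ce^{-x'}$. We have $\|\Gamma\|\le C$ and $\|Q\|\le\delta$, and for all $j$ and $h\in\V\cap\HH_{j-1}$,
\[
\|\Gamma^*(D_j\circ\Gamma h)-\av{D_j}h\|\le\delta\|h\|,\qquad\|D_j\circ\Gamma h\|\le(\|D_j\|+\delta)\|h\| .
\]
Suppose the procedure computes an orbit $h_j=D_j\circ u_j$, $u_{j+1}=Ah_j-b_jh_{j-1}$, querying $h_0,\dots,h_r$. Put $\zeta_j=u_j-\Gamma h_{j-1}$. Then $h_j=D_j\circ\Gamma h_{j-1}+D_j\circ\zeta_j$, and \eqref{eq:rep} gives $\zeta_{j+1}=(\Gamma^*-Q)h_j-b_jh_{j-1}$. Therefore
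\begin{equation}\label{eq:lin}
\begin{aligned}
\|\zeta_{j+1}\|&\le(\kappa_j+\delta_0+C\delta)\|\zeta_j\|+C(\delta+\mu)\|h_{j-1}\|,\\
\|h_j\|&\le C\|\zeta_j\|+(\kappa_j+\delta_0+\delta)\|h_{j-1}\| .
\end{aligned}
\end{equation}
By \eqref{eq:perturb}, $\|Tv\|\le\beta\|v\|$ with $\beta=Ce^{-cr}$, for every starting pair $v$ whose orbit is computed.

\paragraph{Part (i).} Start from a coordinate vector and apply $T^*T$ a total of $l=\lceil\log_2(n+p)\rceil$ times. This takes $O(rl)$ queries. Take $x'=cn$ and a union bound over the starting vectors. Each application multiplies the norm by at most $\beta\|T\|$. For some starting vector, the total factor is at least $\|T\|^{2l}/\sqrt{n+p}$. Hence $\|T\|\le2\beta$.

\paragraph{Part (ii).} Let $u_1$ be the $i$-th coordinate vector, scaled so that $\|u_1\|=1$, and let $h_0=0$. Use $d=r+1$. As $u_1$ is deterministic, we may also assume that $\|\Gamma^*u_1\|\le\delta$. Then $\|\zeta_2\|\le C\delta$, and \eqref{eq:lin} gives
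\[
|\mathsf W_{ii}|=|\av{\Gamma^*u_1,h_r}+\av{u_1,\zeta_{r+1}}|\le Ce^{-cr}(\delta+\mu).
\]
Let $G$ be the set of matrices $X$ for which (i) holds for all consecutive subproducts. Integrating over $x'$ gives $\E[|\mathsf W_{ii}|\one_G]\le Ce^{-cr}(n^{-1/2}+\mu)$. By Markov's inequality, (ii) holds on a subset $G'\subset G$ of probability at least $1/2$.

For $X,X'\in G$, telescoping the product gives $\|\mathsf W(X)-\mathsf W(X')\|_F\le Ce^{-cr}\|X-X'\|_F$. So $\av{M,\diag\mathsf W}$ is $Ce^{-cr}n^{-1/2}\|M\|_\infty$-Lipschitz on $G$. By isoperimetry, $X$ is within Frobenius distance $1$ of $G'$ with probability $1-e^{-cn}$. This proves (ii). \qed

\subsection{Proof of Lemma~\ref{lem:div}}

Let $\lambda=\pm\varrho^{-1}\sqrt{x'/n}$, which is small. If two points of $S$ have the same image under $X\mapsto X+\lambda u(X)$, they are within $2|\lambda|\varrho\le1/C_0$ of each other. The Lipschitz condition then forces them to coincide. So the map is injective on $S$.

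On $S$ we also have $\|\lambda\mathrm Du\|\le1/2$, and hence $\log\det(I+\lambda\mathrm Du)\ge\lambda\tr\mathrm Du-\lambda^2\|\mathrm Du\|_{\rm HS}^2$. The image of $S$ has Gaussian measure at most one. The area formula therefore gives
\[
1\ge\E\Big[\one_S\,e^{-n\lambda\tr(X^\top u)-n\lambda^2\|u\|_F^2/2}\det(I+\lambda\mathrm Du)\Big]\ge\E\Big[\one_S\,e^{-n\lambda\mathsf d(u)-3x'/2}\Big].
\]
Apply Markov's inequality for both signs of $\lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:sets}}

Two unit vectors at angle at most $\vartheta\le\pi/2$ are both at angle exactly $\vartheta$ from a third, if we add one dimension. So we may insert one node on each edge, using a fresh Gaussian vector, and assume that all edges between two given levels have the same angle. Renumber the levels $0,\dots,i_*$. Let $\vartheta_i\le Ce^{-ci}$ be the angle between levels $i$ and $i+1$, and let $N_i\le e^{C(1+i)^5}$ be the number of nodes at level $i+1$. Put
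\[
\delta_i=2^{-i-2}/N_i,\qquad t_i=\vartheta_i\sqrt{8\log(1/\delta_i)/n},\qquad t=\sum_it_i\le C/\sqrt n .
\]
Let $\mathsf K_i(z,\cdot)$ be the law of $z\cos\vartheta_i+g\sin\vartheta_i$. Define closed sets by $S_{i_*}=S$ and
\[
S_i=\{z:\mathsf K_i(z,S_{i+1}^{t_i})\ge1-\delta_i\}.
\]
If $z\in S_i^r$, then $\mathsf K_i(z,S_{i+1}^{r+t_i})\ge1-\delta_i$. Integrating over $z$ gives $\N(S_i^r)\le\N(S_{i+1}^{r+t_i})/(1-\delta_i)$. Iterating, $\N(S_0)$ and every $\N(S_{i+1}^{t_i})$ are at most $2\N(S^t)$.

If $z\notin S_i$, then \eqref{eq:iso} gives $\mathsf K_i(z,S_{i+1})\le\delta_i\mathsf K_i(z,S_{i+1}^{t_i})$. So, on a given edge, the probability that the child is in $S_{i+1}$ while the parent is outside $S_i$ is at most $2\delta_i\N(S^t)$. If a leaf lies in $S$, then either its root lies in $S_0$ or this happens on some edge. A union bound gives $C\N(S^t)$. \qed

\begin{thebibliography}{99}\small
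\bibitem{BHX} Z.~Bao, Q.~Han and X.~Xu. A leave-one-out approach to approximate message passing. \emph{Ann. Appl. Probab.}, 2025.
\bibitem{BM} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{BZ} P.~C.~Bellec and C.-H.~Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49, 2021.
\bibitem{Bol} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.
\bibitem{Bor} C.~Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30, 1975.
\bibitem{Cel} M.~Celentano. Sudakov--Fernique post-AMP, and a new proof of the local convexity of the TAP free energy. \emph{Ann. Probab.} 52, 2024.
\bibitem{CCLZ} F.~Chen, S.~Chewi, J.~Lu and M.~S.~Zhang. Sharp Gaussian divergence and Bernstein--Markov inequalities. arXiv:2609.32851, 2026.
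\bibitem{CSX} Y.~Chen, Y.~Shen and X.~Xu. Approximate message passing with random initialization for phase retrieval. arXiv:2608.01654, 2026.
\bibitem{DMM} D.~L.~Donoho, A.~Maleki and A.~Montanari. Message-passing algorithms for compressed sensing. \emph{Proc. Natl. Acad. Sci.} 106, 2009.
\bibitem{DM} D.~L.~Donoho and A.~Montanari. High dimensional robust M-estimation: asymptotic variance via approximate message passing. \emph{Probab. Theory Related Fields} 166, 2016.
\bibitem{FP} C.~Foias and G.~Prodi. Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2. \emph{Rend. Sem. Mat. Univ. Padova} 39, 1967.
\bibitem{GSS} S.~Gufler, A.~Schertzer and M.~A.~Schmidt. AMP algorithms and Stein's method: understanding TAP equations with a new method. arXiv:2311.11924, 2023.
\bibitem{Haa} U.~Haagerup. An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.} 50, 1979.
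\bibitem{Han} Q.~Han. Long-time dynamics and universality of nonconvex gradient descent. arXiv:2509.11426, 2025.
\bibitem{LW22} G.~Li and Y.~Wei. A non-asymptotic framework for approximate message passing in spiked models. arXiv:2208.03313, 2022.
\bibitem{LW} G.~Li and Y.~Wei. A non-asymptotic distributional theory of approximate message passing for sparse and robust regression. arXiv:2401.03923, 2024.
\bibitem{MMB} A.~Mousavi, A.~Maleki and R.~G.~Baraniuk. Consistent parameter estimation for LASSO and approximate message passing. \emph{Ann. Statist.} 46, 2018.
\bibitem{Ree} G.~Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782, 2025.
\bibitem{RV} C.~Rush and R.~Venkataramanan. Finite sample analysis of approximate message passing algorithms. \emph{IEEE Trans. Inform. Theory} 64, 2018.
\bibitem{Str} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 1965.
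\bibitem{UZ} A.~S.~\"Ust\"unel and M.~Zakai. \emph{Transformation of Measure on Wiener Space}. Springer, 2000.
\end{thebibliography}

\end{document}
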